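# The phase transition of the monopole plasma in the gauge theory of the t-J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 2+1 dimensional plasma of magnetic monopoles in the Ioffe–Larkin theory of the t-J model has a phase transition. The control parameter is $Nk_F$, the number of colors times the Fermi wave vector. If it exceeds an absolute constant, the plasma is dipolar at every fugacity, and the screened potential between monopoles grows like $\tau^{1/3}$. If it is below another absolute constant, this potential is bounded at every fugacity. The critical Fermi wave vector is therefore of exact order $1/N$, uniformly in the fugacity. For each $N$ and each fugacity, Debye screening holds at small enough $k_F$.

## 1. Introduction

In slave-boson treatments of the t-J model, spinons and holons are coupled to a compact $U(1)$ gauge field. Such a field admits monopoles, and a screening plasma of monopoles confines charge [1]. Spin-charge separation thus depends on the phase of this plasma, whose interaction is generated by the Fermi surface [2].

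The existing answers disagree. Nagaosa argued that dissipation suppresses monopoles [3]. Mélin and Douçot [4] studied the Ioffe–Larkin interaction by a one-plaquette renormalization group and a truncated numerical flow in 2+1 dimensions. They predicted Debye screening below a critical wave vector $k_F^*(N)$ and a dipolar phase above it, with $k_F^*\to0$ at large $N$. Herbut, Seradjeh, Sachdev and Murthy argued from closely related actions that screening always prevails [5]. Kim [6] and Lee [7] later gave renormalization group and scaling arguments for deconfinement. To our knowledge, neither phase has been established rigorously.

In this paper we prove that both phases occur in the full model of [4], and that $k_F^*\asymp1/N$. The bounds on $k_F^*$ do not depend on the fugacity. This matters because the microscopic expression for the fugacity in [4] diverges.

The $1/N$ law has a simple interpretation. Two opposite monopoles on neighboring plaquettes form a neutral object. Such objects interact logarithmically in time, with a strength proportional to $Nk_F$. The problem therefore resembles Schmid's dissipative transition [8], and the dipolar phase resembles the floating phase found perturbatively in Josephson arrays [9].

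The proof uses correlation inequalities [10–14] and the multiscale method of Fröhlich and Spencer [15]. Localization of a single integer chain with inverse-square couplings is due to Fröhlich and Zegarlinski [16]. Here infinitely many chains are coupled by a form which is not ferromagnetic and has no static stiffness, and the fugacity is arbitrary.

Section 2 defines the plasma and states the result. Section 3 develops the tools needed on one time line. Section 4 treats the 2+1 dimensional problem and gives the phase diagram. The conclusion compares with earlier work, and the appendix proves the correlation inequalities.

## 2. Statistical mechanics of the monopole plasma

Monopoles sit on plaquettes $r\in(\mathbb Z/L\mathbb Z)^2$, at imaginary times $\tau$ on a circle of length $T$. We call the time circle above one plaquette a *line*. The charges are $q_i=\pm1$ in units of $2\pi$, and $q(r,\tau)$ is their density. With unit hopping amplitude, the interaction of [4] is

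$$
C(k,\omega)=\frac{\beta}{|\omega|\,(|\omega|+\gamma|k|^3)},\qquad \beta=\frac{\pi N}{3},\qquad\gamma=\frac1{6k_F},\tag{1}
$$

where $k\in(-\pi,\pi]^2$ and $\omega\ne0$. At fugacity $z>0$ the partition function is

$$
Z=\sum_{n\ge0}\frac{z^n}{n!}\sum_{q_i,r_i}\int d\tau_1\cdots d\tau_n\;\mathbf 1_{\text{every line is neutral}}\;e^{-\frac12(q,Cq)},\tag{2}
$$

with $(q,Cq)=(L^2T)^{-1}\sum_{k,\omega\neq0}C|\hat q|^2$. We take $L$ and $\beta T$ to be powers of two, at least 4, and put

$$g=\beta/\gamma=2\pi Nk_F .$$

Let $\varphi$ be the Gaussian field with covariance $C$, plus an independent uniform angle on each line. Expanding the exponential shows that $Z=\mathbb E\exp(2z\sum_r\int\cos\varphi\,d\tau)$. Let $S=\langle|\hat q|^2\rangle/L^2T$ be the structure factor. The screened interaction $W$ and the self-energy $\Sigma$ are defined by

$$
W=\frac{\langle|\hat\varphi|^2\rangle}{L^2T}=C-C^2S=\frac1{C^{-1}+\Sigma},\qquad\text{so that}\qquad\frac1S=C+\frac1\Sigma .\tag{3}
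$$

The screened potential between opposite test charges on one line is

$$
V(\tau)=\frac1{L^2T}\sum_{k,\omega\ne0}W(k,\omega)(1-\cos\omega\tau).\tag{4}
$$

Statements about $V$ refer to any limit point as $L\to\infty$ and then $T\to\infty$. The bare potential $V_0$, obtained with $W=C$, grows like $\tau^{1/3}$.

**Theorem 1.** *There are absolute constants $0<g_0<g_1<\infty$ and $p>0$ with the following properties, for all $\beta,\gamma,z>0$. The constants $\chi<\infty$ and $R\in\mathbb N$ may depend on $\beta,\gamma,z$, but not on $L,T,k,\omega$.*

*(a) Dipolar phase. If $g\ge g_1$, then $0\le\Sigma(k,\omega)\le\chi\omega^2$. Hence $V_0/(1+\beta\chi)\le V\le V_0$.*

*(b) Unbinding. If $g\le g_0$, then $W(k,\omega)\le\chi/|k|^2$ for $k\notin(2\pi/R)\mathbb Z^2$. Moreover $\sup_\tau V(\tau)<\infty$.*

*(c) Debye screening. If $g\le g_0\min(1,z/\beta)^p$, then $W(k,\omega)\le\chi$ for $k\notin(2\pi/R)\mathbb Z^2$.*

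The $R^2$ excluded momenta do not contribute as $L\to\infty$. Rescaling time replaces $(\beta,\gamma,z)$ by $(1,1/g,z/\beta)$, so **we set $\beta=1$ in the proofs**. The symbols $\lesssim$, $\asymp$ and $c>0$ involve only absolute constants.

We shall compare the plasma with simpler systems. For nonnegative weights $P,P'$ on $\mathbb R^n$, write $P\prec P'$ if

$$K(u,v)=P'(u+v)\,P(u-v)$$

is a positive semidefinite kernel. Call $P$ a *Ginibre weight* if $P\prec P$. For a weight of period one on $\mathbb R$, put $a(P)=\langle\cos2\pi x\rangle_P$.

**Lemma 2.**

*(i) If $P\prec P'$, then $\langle X^2\rangle_P\le\langle X^2\rangle_{P'}$ for every linear $X$. In the periodic case, $a(P)\ge a(P')$.*

*(ii) We have $e^{-B/2}\prec e^{-B'/2}$ for quadratic forms $B\ge B'\ge0$, and $e^{J\cos x}\prec e^{J'\cos x}$ for $J\ge J'\ge0$.*

*(iii) The relation is preserved by products, linear substitutions, integration over some variables, and limits. It is also preserved if $P'$ is replaced by a positive mixture of its translates, or if $P$ is multiplied by a nonnegative positive definite function.*

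*(iv) A Ginibre weight and its Fourier transform both satisfy*
$$P(x)^2P(y)^2\le P(0)^2P(x+y)P(x-y).\tag{5}$$

**Lemma 3.**

*(i) The moment $\langle(f,q)^2\rangle$ decreases when the interaction increases as a quadratic form. It increases with the fugacity, which may be any finite measure. Translation invariance is not needed.*

*(ii) For translation invariant interactions $C\ge C_0$, we have $\Sigma\le\Sigma_0$. Also $0\le\Sigma\le2z$.*

These lemmas extend to our fields by three limits. Time integrals are limits of Riemann sums. Modes with a flat weight are limits of Gaussian modes of large variance. The constraint $x\in\mathbb Z$ is the limit of $e^{J\cos2\pi x}$ as $J\to\infty$.

An *integer field with bare covariance $G$* is a centered Gaussian field $h$ on $(\mathbb Z/L\mathbb Z)^2\times\mathbb Z/T\mathbb Z$, conditioned to take integer values. Its symbol before conditioning is $G(k,\omega)$ for $0<|\omega|\le\pi$, and the constant on each line has a flat weight. We put $W_h=\langle|\hat h|^2\rangle/L^2T$. The Villain weight is $\theta_y(x)=\sum_ny^{n^2}e^{2\pi inx}$.

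Lemma 2 gives four rules for second moments of linear observables.

- **(R1)** They increase if the bare covariance increases, or if cosine weights or integer constraints are dropped. In particular, they never exceed their Gaussian values.
- **(R2)** Suppose a linear decomposition $x=\sum x_i$ gives $B(x)\ge\sum B_i(x_i)$. They increase if the Gaussian field with form $B$ is replaced by a sum of independent fields with forms $B_i$. Indeed $(f,B^{-1}f)=\sup_x[2(f,x)-B(x)]$.
- **(R3)** For an integer matrix $A$, those of $Ah$ are at most those of the integer field with bare covariance $AGA^{\mathsf T}$. To see this, retain only the constraint that $Ah$ is integer.
- **(R4)** Weight a Gaussian field of covariance $G$ by $\theta_y$ at each site, with $y=e^{-2\pi^2\mu}$. By Poisson summation the result is $h-\zeta$, where $h$ is an integer field with bare covariance $G+\mu$. By (R1), $\zeta$ is bounded by white noise of variance $\mu$.

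Finally, let $\bar x$ be the sequence of averages of $x(\tau)$ over unit intervals. For any nonnegative even symbol $B$ which increases with $|\omega|$,

$$(\bar x,B\bar x)\le(x,Bx).\tag{6}$$

This follows from Cauchy–Schwarz, because the transform of $\bar x$ at $\omega$ combines the values $\hat x(\omega+2\pi m)$ with coefficients whose squared moduli sum to one.

## 3. Monopoles in dimension 0+1

On the circle $\mathbb Z/T\mathbb Z$, with $T=2^{j_*}\ge4$ and distance $d$, define

$$
E(u)=\sum_{\{t,t'\}}\frac{(u_t-u_{t'})^2}{d(t,t')^2}\asymp(u,|\omega|u).\tag{7}
$$

The *kinks* $n_{t+1/2}=u_{t+1}-u_t$ sum to zero and determine $u$ up to a constant. We also write $E(n)$ for (7).

A *molecule* $\rho$ is a nonzero integer function on a finite set. An *ensemble* is a family of molecules with disjoint supports and weights $w_\rho>0$. Its measure gives mass $\prod w_\rho^{|m_\rho|}$ to $\sum m_\rho\rho$, where $m_\rho\in\{0,\pm1\}$. The Fourier transform of this measure is $\prod(1+2w_\rho\cos\rho\cdot\psi)$. The next three lemmas adapt the method of [15].

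**Lemma 4.** *Fix a symmetric adjacency relation between points, and call two molecules adjacent if they contain adjacent points. Every ensemble measure is a convex combination of ensemble measures without adjacent molecules. Each new molecule is a signed sum of a connected family of old molecules $\sigma$. Its weight is at most $\prod6^{\deg\sigma}w_\sigma$, where $\deg\sigma$ counts the old molecules adjacent to $\sigma$.*

*Proof.* As long as an adjacent pair remains, apply

$$
(1+2w\cos\alpha)(1+2w'\cos\alpha')=\tfrac13(1+6w\cos\alpha)+\tfrac13(1+6w'\cos\alpha')+\tfrac16\sum_\pm\big(1+12ww'\cos(\alpha\pm\alpha')\big).
$$

Each step removes one molecule and costs a factor at most 6. Each step in the history of a final molecule uses an adjacent pair of old molecules, at least one of which is its constituent. No pair is used twice. ∎

**Lemma 5.** *Suppose all $w_\rho\le1/4$. Multiply the ensemble measure by a function $\Phi\ge0$, with $\Phi(0)>0$, which is positive definite on the group generated by the molecules. After normalization, every linear $X$ satisfies $\langle|X|^2\rangle\le12\sum w_\rho|X(\rho)|^2$.*

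*Proof.* We may take $X$ real. By Bochner's theorem, $\langle e^{i\lambda X}\rangle$ is a positive mixture of functions $e^{-U(\lambda)}$ with

$$U(\lambda)=-\sum_\rho\log\big(1+2w_\rho\cos(\psi_\rho+\lambda X(\rho))\big).$$

Thus $\langle X^2\rangle$ is an average of $U''-U'^2$, and $U''\le12\sum w_\rho X(\rho)^2$. ∎

Let $d(\rho)$ be the length of the shortest arc containing the support of $\rho$.

**Lemma 6.** *Counting measure on neutral integer kink configurations is a convex combination of ensemble measures with neutral molecules. In each ensemble there are sizes $s(\rho)\ge\|\rho\|_1$ such that, for all real $m_\rho$,*

$$
w_\rho\le36^{s(\rho)},\qquad d(\rho)\le4^{s(\rho)},\qquad E\Big(\sum m_\rho\rho\Big)\ge2^{-10}\sum s(\rho)\,m_\rho^2 .\tag{8}
$$

*Proof. Construction.* Counting measure on $\mathbb Z$ equals $\sum_{l\ge1}2^{-l}[\delta_0+2^l(\delta_l+\delta_{-l})]$. We therefore start, at stage 0, with one-point molecules of weight $2^{\|\rho\|_1}$, all declared active.

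At stage $j=1,\dots,j_*$, apply Lemma 4 to the active molecules, with points adjacent when their distance is less than $2^j$. Then *freeze* every active neutral molecule with $256\,d(\rho)^{3/2}\le2^j$. Frozen molecules take no further part.

After the merging of stage $j$, active molecules are at least $2^j$ apart, and each is connected by steps shorter than $2^j$. Each therefore has degree at most 2 at the next stage. After stage $j_*$ at most one active molecule remains. If it is neutral, we freeze it. If it is charged, total neutrality forces $m_\rho=0$, and we delete it.

Let $\rho$ be frozen at stage $j(\rho)$. Its *parts at stage $j\le j(\rho)$* are the molecules present after that merging of which $\rho$ is the signed sum. Let $\nu_j$ be their number, and put

$$A=\sum_{j=0}^{j(\rho)}\nu_j,\qquad s(\rho)=\|\rho\|_1+A .$$

Lemma 4 gives $w_\rho\le2^{\|\rho\|_1}36^A$. Also $d(\rho)\le\nu_02^{j(\rho)}\le4^{s(\rho)}$.

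*Counting.* Let $\sigma$ be a part of $\rho$ at stage $j$. Call $(j,\sigma)$ *good* if

$$256\,d(\sigma)^{3/2}\le2^j,\qquad 3\le j\le j_*-2,\qquad j<j(\rho).$$

In that case $\sigma$ is charged, since it was not frozen. Let $M(\rho)$ be the number of good pairs.

The distinct parts form a tree with $\nu_0$ leaves and fewer than $2\nu_0$ vertices. Let $\sigma$ first appear at stage $i_\sigma$, formed from $\kappa_\sigma+1$ children. For leaves put $i_\sigma=\kappa_\sigma=0$. Then

$$
\sum_\sigma i_\sigma\le\sum_\sigma\kappa_\sigma i_\sigma=\sum_j(\nu_j-1)\le A,\qquad\sum_\sigma d(\sigma)2^{-i_\sigma}\le2\sum_\sigma\kappa_\sigma\le2\nu_0 .
$$

The second bound holds because $d(\sigma)\le\sum_{\sigma'\subseteq\sigma}\kappa_{\sigma'}2^{i_{\sigma'}}$, and the ancestors of $\sigma'$ appear at distinct later stages.

Since $\log_2x\le x$, at most $9+\frac12i_\sigma+\frac32d(\sigma)2^{-i_\sigma}$ stages $j\ge i_\sigma$ violate the first condition for goodness. The other conditions exclude at most $6\nu_0$ pairs in total. Hence $A\le M+A/2+27\nu_0$, and

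$$s(\rho)\le55\|\rho\|_1+2M(\rho).\tag{9}$$

*Energy.* For a good pair $(j,\sigma)$, take two windows, one on each side of the arc of $\sigma$. Each consists of the $2^{j-2}$ sites at distance between $2^{j-2}$ and $2^{j-1}$ from that arc.

Molecules frozen at a stage $i<j$ are at least $2^i$ apart. At most $2^{j-i}$ of their arcs meet a given window. All such arcs together cover at most

$$\sum_{i<j}2^{j-i}(2^i/256)^{2/3}<2^{j-3}$$

sites of that window.

Choose uncovered sites $t,t'$, one in each window. The arc joining them through $\sigma$ has length between $2^{j-1}$ and $2^{j+1}\le T/2$, strictly. It meets no other molecule active at stage $j$. Every molecule frozen earlier is neutral and lies wholly inside or wholly outside it. So for the configuration $\sum m_\rho\rho$, the difference $u_t-u_{t'}$ is $\pm m_\rho$ times the nonzero integer charge of $\sigma$.

These pairs of sites contribute at least $4^{j-3}m_\rho^2/4^{j+1}=m_\rho^2/256$ to $E$. A given pair of sites is used for at most two values of $j$, and for one $\sigma$ at each. Adding the nearest-neighbor terms gives

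$$E\ge\sum_\rho m_\rho^2\big(\|\rho\|_1+M(\rho)/512\big).$$

With (9), this proves (8). ∎

To reach arbitrary fugacity, we need to show that a weak periodic weight grows under blocking. The recursion is that of the hierarchical Coulomb gas [17]. Let $\mathcal N_\Delta$ be the Gaussian density of variance $\Delta$.

**Lemma 7.** *Let $F$ be a Ginibre weight of period one, with $a(F)>0$.*

*(i) If $y\le a(F)/3$, then $F\prec\theta_y$. For every $y_0<1$ there is $a_*<1$ such that $F\prec\theta_{y_0}$ whenever $a(F)\ge a_*$.*

*(ii) Given $a_*<1$, there is a power of two $b$ with the following property. If $e^{-2\pi^2\Delta}\ge3/4$, then $F'=(F*\mathcal N_\Delta)^b$ is a Ginibre weight and $a(F')\ge\min(2a(F),a_*)$.*

*Proof.* (i) Normalize $\hat F(0)=1$ and write $a=a(F)$. By (5), $\hat F(n+1)\hat F(n-1)\ge a^2\hat F(n)^2$, so

$$a^{n^2}\le\hat F(n)\le1 .\tag{10}$$

Consider the function with Fourier coefficients $y^{n^2}/\hat F(n)$. For $y\le a/3$ it is at least $1-2\sum_{n\ge1}3^{-n^2}>0$. For $y=y_0$ it converges uniformly to $\theta_{y_0}>0$ as $a\to1$. In both cases $\theta_y$ is a positive mixture of translates of $F$, and Lemma 2(iii) applies.

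(ii) The weight $F'$ is Ginibre by Lemma 2(iii). Put $y=a/4$. Part (i) gives $F*\mathcal N_\Delta\prec\theta_y$, so $a(F')\ge a(\theta_y^b)$. Jacobi's formula reads

$$\theta_y(x)=\prod_{n\ge1}(1-y^{2n})(1+2y^{2n-1}\cos2\pi x+y^{4n-2}).$$

For $y\le1/3$ it shows that $\theta_y(x)e^{-y\cos2\pi x}$ increases with $\cos2\pi x$. Chebyshev's inequality for increasing functions then gives

$$a(\theta_y^b)\ge a(e^{by\cos2\pi x})=I_1(by)/I_0(by).$$

This Bessel ratio is increasing, is at least $c\min(1,by)$, and tends to one. For large $b$ it therefore exceeds $\min(2a,a_*)$ for all $a\in(0,1]$. ∎

## 4. Monopoles in dimension 2+1

We first prove two estimates for integer fields. Applied to different variables, they will give all three parts of the theorem.

**Proposition 8.** *There is an absolute constant $K_0$ such that every integer field with $T\geq4$ and $G\le1/(K_0|\omega||k|^4)$ satisfies $W_h(k,\omega)\lesssim1$ for $k\ne0$.*

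*Proof.* Let $D_i$ be the second difference in the spatial direction $i=1,2$. By (R1) and (7), we may replace the weight of $h$ by

$$\exp\Big(-K\sum_{i,r}E\big(D_ih(r,\cdot)\big)\Big),\qquad K=cK_0 .$$

We work modulo functions of $r$ alone and of $t$ alone. The kinks $n^i=\partial_tD_ih$ then determine $h$. They range over a subgroup $\mathcal L$ of the configurations neutral on every line, and they satisfy

$$D_2n^1=D_1n^2.\tag{11}$$

Apply Lemma 6 to each component on each line. In each resulting ensemble, move the factor $\exp(-2^{-10}K\sum s(\rho)m_\rho^2)$ into the molecule weights. The remaining factor $\Phi$ is the indicator of $\mathcal L$ times the exponential of minus a nonnegative quadratic form. It is therefore positive definite.

Now apply Lemma 4 once more. Two kinks are adjacent if they occur at the same time and at spatial distance at most 2, whatever their components. Supports are disjoint, so $\deg\rho\le25s(\rho)$.

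For a new molecule $\Gamma$, let $s$ be the sum of the sizes of its constituents. If $K_0$ is large enough, $w_\Gamma\le e^{-4s}$. The molecule is neutral on each line in each component, and $\|\Gamma\|_1\le s$. Its support lies within spatial distance $2s$ and temporal distance $4^s$ of any of its points. Take one such point as origin.

At each space-time point, at most one molecule enters (11). A molecule which violates (11) by itself must thus have $m_\Gamma=0$, and we delete it. For the others we claim that, when $k_i\ne0$,

$$|\hat\Gamma^i(k,\omega)|\lesssim s^34^s\,k_i^2\,|\omega| .\tag{12}$$

Take $i=1$. Neutrality allows us to replace $e^{-i\omega t}$ by $e^{-i\omega t}-1$ in the Fourier sum. This gives $|\hat\Gamma^1|\le s4^s|\omega|$, which proves (12) if $L\le4s+4$, because $|k_1|\ge2\pi/L$.

Otherwise $\Gamma$ lifts to the plane. By (11), the row moments $\sum_{r_1}\Gamma^1$ and $\sum_{r_1}r_1\Gamma^1$ are annihilated by $D_2$ at each time. They have finite support in $r_2$, so they vanish. We may then also replace $e^{-ik_1r_1}$ by $e^{-ik_1r_1}-1+ik_1r_1$, and (12) follows.

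For $k_i\ne0$ we have $|\hat h|\asymp|\hat n^i|/(k_i^2|\omega|)$. There are at most $2L^2T$ molecules, so Lemma 5 gives

$$\langle|\hat h|^2\rangle\lesssim L^2T\,\sup_s\,e^{-4s}s^616^s\lesssim L^2T$$

in every ensemble. The same bound holds for their mixture. ∎

The next estimate allows white noise of any strength, which is how a weak periodic potential enters.

**Proposition 9.** *There are absolute constants $\varepsilon_0>0$ and $c_0<\infty$ with the following property. Let $\mu\ge0$ and $\eta(\mu)=e^{-c_0(\mu+1)}$. If*

$$
G(k,\omega)\le\mu+\frac{\varepsilon_0}{|\omega|}+\min\Big(\frac{\varepsilon_0}{|\omega||k|^4},\frac{\eta(\mu)}{\omega^2}\Big),\tag{13}
$$

*then $W_h(k,\omega)\le\chi(\mu)$ for $k\ne0$, uniformly in $L$ and $T$.*

*Proof.* Choose a small absolute constant $\mu_0$, to be compared below with $1/K_0$. Let $y_0=e^{-2\pi^2\mu_0}$, and take $a_*$ and $b$ from Lemma 7. Put

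$$l=\lceil2\pi^2(\mu+1)/\log2\rceil,\qquad\delta=b^l,$$

and choose $c_0$ so that $2\eta\delta^2\le1$ for all $\mu$. If $T<4\delta$, the bound $W_h\le G$ suffices. Assume $T\ge4\delta$.

Divide each line into nested blocks $I$ of lengths $1,b,\dots,b^l$. Let $x_I$ be the average of $x$ on $I$, let $I^+$ be the parent of $I$, and let $\bar x$ be the sequence of averages on blocks of length $\delta$. Then

$$
E(\bar x)\le4E(x),\qquad\sum_{|I|<\delta}(x_I-x_{I^+})^2\le bE(x),\qquad\|x-\bar x\|^2\le\delta^2(x,\omega^2x).\tag{14}
$$

The first two bounds follow from

$$(x_I-x_{I'})^2\le|I|^{-2}\sum_{t\in I,\,t'\in I'}(x_t-x_{t'})^2$$

for blocks of equal length. For the second, note that each pair of sites occurs for at most one pair of sibling blocks. The third is the Poincaré inequality.

Apply (R2) and (14) to the last two terms of (13). The inverse of the minimum is at least half the sum of the inverses, and the first bound in (14) holds for each $k$ separately. We may thus replace the bare field by a sum of independent fields

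$$\bar x+\sum_{|I|<\delta}\xi_I\mathbf 1_I+\zeta .$$

Here $\zeta$ is white noise of variance $\mu+1$. The $\xi_I$ are independent, with a common variance $\Delta\lesssim b\varepsilon_0$. The field $\bar x$ is constant on blocks of length $\delta$, and on the lattice of these blocks its covariance is $\lesssim\varepsilon_0/(|\omega||k|^4)$. Choose $\varepsilon_0\le\mu_0$ so small that $e^{-2\pi^2\Delta}\ge3/4$.

Impose the integer constraint, and integrate out $\zeta$ and then the $\xi_I$, level by level. This leaves a weight $F_l(\bar x)$ on each block, where

$$F_0=\theta_{\exp(-2\pi^2(\mu+1))},\qquad F_{j+1}=(F_j*\mathcal N_\Delta)^b .$$

Lemma 7 and the choice of $l$ give $a(F_l)\ge a_*$. Hence $F_l\prec\theta_{y_0}$.

By (R4), $\bar x$ is now bounded by white noise and an integer field with bare covariance $\lesssim\mu_0/(|\omega||k|^4)$. For $\mu_0$ small enough, Proposition 8 applies to this field.

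The block sums of a plane wave with $\omega\ne0$ either vanish or form a plane wave of nonzero frequency and amplitude at most $\delta$. So the contribution of $\bar x$ to $W_h$ is bounded in terms of $\delta$. The contributions of $\xi$ and $\zeta$ are bounded in terms of $\delta$ and $\mu$ by (R1). ∎

**Proof of Theorem 1(a).** Put $g_1=(\sqrt2\pi)^3/\varepsilon_0$. For $g\ge g_1$,

$$C\ge C_0=\frac1{|\omega|(|\omega|+\varepsilon_0)} .$$

By Lemma 3 it suffices to bound $\Sigma_0$. Under $C_0$ the lines are independent.

On one line write $q=H'$, where $H$ is an integer step function. The action is $\frac12(H,G^{-1}H)$, with $G=1+\varepsilon_0/|\omega|$. We claim that

$$S_0(\omega)\le\chi\omega^2\qquad(0<|\omega|\le\pi).\tag{15}$$

Equivalently, $\langle|(f,H)|^2\rangle\le\chi T$ for $f=e^{i\omega\tau}$.

Write $f=\bar f+f^\perp$, where $\bar f$ is the average on unit intervals. By (3), $S_0\le1/C_0$, so the covariance of $H$ is at most $G$. The function $f^\perp$ contains only the frequencies $\omega+2\pi m$, and $\|f^\perp\|^2\le\omega^2T$. Its contribution is therefore $\lesssim T$.

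The other contribution depends only on the unit averages $\bar H$. By Lemma 3(i), it increases under two changes:

1. Replace the action by $\frac12(\bar H,G^{-1}\bar H)$, which is smaller by (6).
2. Add infinite fugacity at the integer times, so that $H$ jumps freely there.

The unit intervals then interact only through the action. If an interval contains no monopole, its average is an integer. If it contains at least one, its average is uniform modulo one. Each $\bar H_t$ thus carries the weight

$$F(x)=\sum_{n\in\mathbb Z}\delta(x-n)+e^{2z}-1 .$$

For $y$ small enough, depending on $z$, all Fourier coefficients of $F/\theta_y$ are positive. Indeed the comb contributes $1/\theta_y(0)$ to each of them, while $1/\theta_y\to1$ uniformly as $y\to0$. Approximating $F/\theta_y$ by its Fejér means, Lemma 2(iii) gives $F\prec\theta_y$.

By (R4), it remains to bound an integer chain with bare covariance $\mu+1+\varepsilon_0/|\omega|$, for some finite $\mu$. Proposition 9, applied to independent copies of this chain at any $k\ne0$, proves (15).

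Now (3) gives

$$\frac1{\Sigma_0}\ge\frac1{\chi\omega^2}-\frac1{\varepsilon_0|\omega|}\ge\frac1{2\chi\omega^2}\qquad\text{for }|\omega|\le\min\Big(\pi,\frac{\varepsilon_0}{2\chi}\Big).$$

At larger frequencies we use $\Sigma\le2z$. This proves the bound on $\Sigma$, after enlarging $\chi$. The bound on $V$ follows from $\omega^2\le\beta/C$. ∎

**Proof of Theorem 1(b) and (c).** Since $W$ decreases with $z$, we may assume $z\le1$. Since $W\le1/\omega^2$, only $|\omega|\le\pi$ matters.

By (6), the form of $\varphi$ is at least half the lattice form of $\bar\varphi$ plus $\frac12\sum_r\int\varphi'^2$. By (R2) we may replace $\varphi$ by $\bar\varphi+\xi$, where $\bar\varphi$ has covariance $2C$. On each unit interval, $\xi$ is an independent copy of $\sqrt2$ times Brownian motion minus its average.

Integrating out $\xi$ gives $x=\bar\varphi/2\pi$ the Ginibre weight

$$F(x)=\mathbb E\exp\Big(2z\int_0^1\cos(2\pi x+\xi(\tau))\,d\tau\Big).$$

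All terms in the charge expansion of $\hat F(1)$ are positive. Keeping the one-charge term gives $\hat F(1)\ge z/e$, while $\hat F(0)\le e^2$. By Lemma 7(i), $F\prec\theta_y$ with $y=z/(3e^3)$.

Rules (R1) and (R4) now give $W\lesssim1+\mu+W_h$. Here $h$ is an integer field with

$$
G\le\mu+\frac1{\omega^2+\gamma|\omega||k|^3},\qquad\mu=\frac1{2\pi^2}\log\frac{3e^3}{z}.\tag{16}
$$

This does not yet satisfy (13). We therefore restrict to a coset of $R\mathbb Z^2$, where $R\ge2$ is a power of two. We may assume $L\ge2R$, since otherwise every $k$ is excluded.

The restricted field has symbol $R^{-2}\sum G(k,\omega)$ at the coarse momentum $\tilde k\in(-\pi,\pi]^2$. The sum runs over the $R^2$ momenta $k=(\tilde k+2\pi m)/R$ in the Brillouin zone. For $m\ne0$ we have $|k|\gtrsim|m|/R$, so

$$
R^{-2}\sum_{m\ne0}|k|^{-1}\lesssim1,\qquad R^{-2}\sum_{m\ne0}|k|^{-3}\lesssim R.\tag{17}
$$

For (b), restrict the integer field $h(r+e_i)-h(r)$. By (R3), (16) and (17), its bare covariance is at most $4\mu$ plus an absolute constant times

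$$\frac1{\gamma|\omega|}+\min\Big(\frac1{\gamma|\omega||\tilde k|^4},\frac1{R^4\omega^2}\Big).$$

This satisfies (13) when $\gamma$ exceeds an absolute constant and $R$ is large in terms of $\mu$. Apply Proposition 9, and add the $R^2$ cosets by the triangle inequality. We obtain

$$|e^{ik_i}-1|^2\,W_h(k,\omega)\le R^2\chi\qquad\text{for }k\notin(2\pi/R)\mathbb Z^2 .$$

Summing over $i$ gives the bound on $W$. The function $\min(\chi/|k|^2,1/\omega^2)$ is integrable over $k$ and $\omega$, so $V$ is bounded.

For (c), restrict $h$ itself. Its bare covariance is at most $\mu$ plus an absolute constant times

$$\frac R{\gamma|\omega|}+\min\Big(\frac R{\gamma|\omega||\tilde k|^4},\frac1{R^2\omega^2}\Big).$$

Condition (13) holds once $R^2\eta(\mu)$ and $\gamma/R$ exceed absolute constants. By (16), we can take $R\lesssim z^{-p}$ with an absolute exponent $p$. Proposition 9 and the sum over cosets bound $W_h$, and hence $W$. Decreasing $g_0$ if necessary completes the proof. ∎

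We can now draw the phase diagram. Call the plasma *dipolar* if $\Sigma\le\chi\omega^2$ uniformly in $L$ and $T$.

**Corollary 10.** *For every $N$ and $z$ there is a critical value $k_F^*$ such that the plasma is dipolar for $k_F>k_F^*$ and is not dipolar for $k_F<k_F^*$. It is nonincreasing in $N$, and*

$$\frac{g_0}{2\pi N}\le k_F^*(N,z)\le\frac{g_1}{2\pi N}.$$

*Proof.* By Lemmas 2 and 3, $\Sigma$ increases with the rescaled parameters $\gamma/\beta$ and $z/\beta$. So the dipolar property persists when $k_F$ or $N$ increases. It holds for $g\ge g_1$. It forces $W\to\infty$ as $\omega\to0$ at fixed $k$, which part (b) excludes for $g\le g_0$. ∎

For large $N$, the transition lies in the physical range $k_F\le\sqrt{2\pi}$.

The unbinding in (b) also holds for actual unit monopoles. Put $X=\varphi(0,\tau)-\varphi(0,0)$. The argument for (10) gives $\langle\cos X\rangle\ge\langle\cos(X/n)\rangle^{n^2}$ for large $n$, and hence $\langle\cos X\rangle\ge e^{-V(\tau)}$. The free energy needed to separate a monopole from an antimonopole along a line is therefore bounded.

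## 5. Conclusion

We have proved the transition predicted in [4] for the full 2+1 dimensional plasma, and determined the order $1/N$ of its location. In the dipolar phase, $W/C\to1$ as $\omega\to0$ at fixed $k\neq0$. Monopoles thus leave the Landau damping coefficient unchanged.

The mechanism differs from that proposed in [4]. The one-plaquette kernel behaves as $|\omega|^{-4/3}$. Its lattice analogue is dual to an integer chain with couplings $|t|^{-7/3}$, and such chains are delocalized at every temperature [18]. One should therefore not expect unbinding on a single plaquette. In our proof it is driven by neutral pairs on neighboring plaquettes.

By monotonicity, the bounds on $\Sigma$ and $W$ persist, with other absolute constants, if $|k|^3$ is replaced by the diffusive kernel $|k|^2$. In a note on Nagaosa's action, the authors of [5] argue that monopoles generate a static $k^2$ term even when none is present initially. Part (a) shows that this does not happen at large $g$. Their main model contains a bare $k^2$ term, which removes the neutrality of each line, and our theorem does not apply to it.

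Several questions remain open. The constants are far from optimal, so we do not locate the transition for $N=2$. We have not shown that Debye screening extends all the way to $k_F^*$, and our definition of it is boundedness of $W$, not exponential decay. Finally, as in [4], we take the interaction (1) as given and do not derive it from the t-J Hamiltonian.

## 6. Appendix: derivation of the correlation inequalities

The method is Ginibre's duplication of variables [10]. Its use for Coulomb gases goes back to [11], and the comparison with translates to [12]. For lattice Gaussians, (5) is due to Regev and Stephens-Davidowitz [13]; see also [14].

**Proof of Lemma 2.** For (i), integrate the identities

$$X(u+v)^2-X(u-v)^2=4X(u)X(v),$$
$$\cos2\pi(u-v)-\cos2\pi(u+v)=2\sin2\pi u\,\sin2\pi v$$

against $K(u,v)$. Both integrals are nonnegative.

For (ii), the Gaussian kernel is $e^{(u,(B-B')v)}$ times a factor of the form $f(u)f(v)$. The cosine kernel is

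$$\exp[(J+J')\cos u\cos v+(J-J')\sin u\sin v].$$

Exponentials of positive semidefinite kernels are positive semidefinite.

For (iii), products are covered by Schur's theorem. Integrating over a variable in both weights amounts to integrating $K$ over the corresponding components of $u$ and $v$. Translating $P'$ by $x$ gives the kernel $K(u+x/2,v+x/2)$. Multiplying $P$ by $\Phi$ multiplies $K$ by the positive semidefinite kernel $\Phi(u-v)$. Substitutions and limits are immediate.

For (iv), use $K(u,v)^2\le K(u,u)K(v,v)$ at $u=(x+y)/2$ and $v=(x-y)/2$. For the Fourier transform, apply Cauchy–Schwarz to the form defined by $K$ and to the plane waves with wave vectors $x+y$ and $x-y$. ∎

**Proof of Lemma 3.** Write $C=C_0+C_1$ and $\varphi=\varphi_0+\psi$, with the uniform angles included in $\varphi_0$. The function

$$Z_0(\psi)=\mathbb E\exp\Big(2z\sum_r\int\cos(\varphi_0+\psi)\Big)$$

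is a Ginibre weight, proportional to $\langle e^{i(\psi,q)}\rangle_0$. Put $U=-\log Z_0$. Expanding (5) to second order in its second argument gives

$$\partial_f^2U(\psi)\le\partial_f^2U(0)=\langle(f,q)^2\rangle_0 .\tag{18}$$

Since $\langle e^{i\lambda(f,q)}\rangle$ is proportional to $\mathbb E\,e^{-U(\psi+\lambda f)}$,

$$\langle(f,q)^2\rangle=\langle\partial_f^2U-(\partial_fU)^2\rangle\le\langle(f,q)^2\rangle_0 .$$

This is monotonicity in the interaction.

For a smaller fugacity with corresponding function $Z_0'$, Lemma 2 gives $Z_0\prec Z_0'$. The inequality $K(u,u)+K(-u,-u)\ge2K(u,-u)$ reads

$$Z_0'(2u)/Z_0'(0)\ge Z_0(2u)/Z_0(0).$$

Its second-order term is monotonicity in the fugacity.

For (ii), let $\psi_e$ be the component of $\psi$ along a normalized real Fourier mode, with bare variance $C_1>0$. Gaussian integration gives $\langle\psi_e^2\rangle=C_1-C_1^2S$.

Let $\mathcal A$ be the full action of $\psi$. Integration by parts and Cauchy–Schwarz give $1\le\langle\psi_e^2\rangle\langle\partial_e^2\mathcal A\rangle$. By (18), $\partial_e^2\mathcal A\le C_1^{-1}+S_0$. Combining these relations yields

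$$1/S\ge C_1+1/S_0,$$

which is $\Sigma\le\Sigma_0$ by (3). If $C_1=0$ at this mode, use (i) instead.

The same integration by parts, applied directly to $\varphi$, gives $W\ge(C^{-1}+2z)^{-1}$. Together with $W\le C$, this proves $0\le\Sigma\le2z$. ∎
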